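\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Sw}{{\mathcal S}}
\newcommand{\FC}{{\mathfrak F}C^{\infty}_b}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dUAg}{d_U^{Ag}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\wk}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of tunneling for\\
spatially cut-off $P(\phi)_2$-Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Aida on the semi-classical limit of
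spatially cut-off $P(\phi)_2$-Hamiltonians. The first identifies the limit of
the lowest eigenvalue. The second says that, for a symmetric double well, the
spectral gap decays exponentially at a rate not smaller than the Agmon distance
between the wells. Both are deduced from one comparison with a Gaussian integral
on a strip with Neumann boundary conditions in time, and this comparison is a
consequence of Jensen's inequality. Our proof of the tunneling estimate does not
require the wells to be nondegenerate.
\end{abstract}

\section{Introduction}

A spatially cut-off $P(\phi)_2$-Hamiltonian can be regarded as a Schr\"odinger
operator in infinitely many variables, whose classical potential $U$ is the
potential energy of a nonlinear Klein-Gordon field. Aida~\cite{aida} showed that
two basic results of finite dimensional semi-classical analysis remain true for
this operator. As $\la=1/\hbar\to\infty$, the lowest eigenvalue $E_1(\la)$
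converges to the value given by harmonic approximation at the zeros of $U$.
When $U$ is a symmetric double well, the gap above $E_1(\la)$ is at most
$e^{-\la d+o(\la)}$, where $d$ is the Agmon distance between the wells.
The aim of this paper is to prove both results more simply.

The proof in \cite{aida} has two long parts. The first is a lower bound for a
class of perturbations of the Hamiltonian. It uses a partition of unity,
logarithmic Sobolev inequalities, the explicit ground states of quadratic
Hamiltonians and a careful approximation of the one particle operator.
The second is an Agmon estimate. The Agmon distance lives on a null set of the
Gaussian measure, so approximate distances are constructed on a space of
distributions, and their supremum is then shown to equal $d$.

We need neither part. Instead we cut Euclidean time into intervals of length
$2T$ and decouple them by Neumann boundary conditions. This gives
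\[
e^{-2TE_1(\la)}\le Z_{\la,T},
\]
where $Z_{\la,T}$ is the partition function of a single strip, together with a
similar bound for expectations in the ground state. The right-hand side is a
Gaussian integral which does not involve the unknown ground state, and Laplace's
method applies to it with $T$ fixed. The Agmon distance enters only through a
deterministic fact: for large $T$, the midpoints of paths with action at most
$a<d$ lie in two disjoint weakly compact sets. Finitely many linear functionals
separate these sets, so a smooth cylinder function serves as the trial function
for the gap.

The tools are classical. Comparison of boundary conditions by conditioning is
due to Guerra, Rosen and Simon~\cite{grs1,grs2}. Estimating a local observable by
repeating it periodically is an idea from the theory of phase transitions; see
\cite{gjs,fs}. In finite dimensions, Simon~\cite{simon2} treated tunneling by
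large deviations for path integrals, and the link between action and Agmon length
is in Carmona and Simon~\cite{cs}. As in \cite{aida}, we use large deviations of
Wiener chaos \cite{borell,ledoux} and a Cameron-Martin shift to each well.
Our contribution is to combine these tools so that they replace the two parts
described above.

The paper is organized as follows. Section~2 contains the statements.
In Section~3 we list the four textbook facts which we quote, and prove the
comparison inequality and the estimates on the strip. The two theorems are proved
in Sections~4 and~5. No lemma of \cite{aida} is used.

\section{Statement of main results}

Fix $m>0$. Let $\omega=(m^2-d^2/dx^2)^{1/2}$ on $L^2=L^2(\RR)$, and give
$H^1=H^1(\RR)$ the norm $\|h\|_{H^1}=\|\omega h\|_{L^2}$. All functions are real
valued. Let $\mu$ be the centered Gaussian measure on $\Sw'(\RR)$ with covariance
$\omega^{-1}$. We write $\FC$ for the set of functions
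$f(w)=F(\langle\varphi_1,w\rangle,\ldots,\langle\varphi_r,w\rangle)$ with
$F\in C_b^\infty(\RR^r)$ and $\varphi_j\in\Sw(\RR)$, and put
\[
\nabla f=\sum_j(\partial_jF)\varphi_j,\qquad
\E(f,f)=\int\|\nabla f\|_{L^2}^2\,d\mu .
\]
The non-negative self-adjoint operator associated with the closure of $\E$ is the
free Hamiltonian $d\Gamma(\omega)$. Following \cite{aida}, we denote it by $-L_A$.
Throughout, $\la\ge1$ and $\ep=\la^{-1/2}$.

\begin{defin}
$(1)$ Let $p_n(x)=(n/4\pi)^{1/2}e^{-nx^2/4}$. For $\rho\in C_0^\infty(\RR)$, set
\[
W_k(\rho)(w)=\lim_{n\to\infty}\int_\RR\wk{(p_n*w)(x)^k}\,\rho(x)\,dx
\quad\mbox{in }L^2(\mu),
\]
where the Wick power is taken with respect to $\mu$.

\noindent
$(2)$ Let $P(x)=\sum_{k=0}^{2M}a_kx^k$ with $M\ge2$, $a_{2M}>0$, and let
$0\le g\in C_0^\infty(\RR)$. Put
\[
V_\la=\la\sum_{k=0}^{2M}a_k\ep^kW_k(g).
\]
The spatially cut-off $P(\phi)_2$-Hamiltonian $H_\la$ is the closure of
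$(-L_A+V_\la,\FC)$. We set $E_1(\la)=\inf\sigma(H_\la)$ and
$E_2(\la)=\inf\left(\sigma(H_\la)\setminus\{E_1(\la)\}\right)$.
\end{defin}

The classical potential is
\[
U(h)=\frac14\|h\|_{H^1}^2+V(h),\qquad V(h)=\int_\RR P(h(x))g(x)\,dx
\qquad(h\in H^1).
\]

\begin{assumption}
{\rm (A1)} $U\ge0$, and its zero set $\Z=\{h_1,\ldots,h_{n_0}\}$ is finite and
non-empty.

\noindent
{\rm (A2)} The Hessian of $U$ at each $h_i$ is nondegenerate. In other words,
$\inf\sigma(\omega^2+4v_i)>0$ for $v_i=\frac12P''(h_i)g$.
\end{assumption}

Under (A1), each $h_i$ is a minimizer of $U$, so that
\begin{equation}\label{EL}
\tfrac12\omega^2h_i+P'(h_i)g=0 .
\end{equation}
Hence $h_i$ is smooth and is a multiple of $e^{-m|x|}$ near $+\infty$ and near
$-\infty$. In particular $h_i\in\Sw(\RR)$ and $v_i\in C_0^\infty(\RR)$.
For $v\in C_0^\infty(\RR)$, let $Q_v=W_2(v)$ and
\begin{equation}\label{ev}
e(v)=\inf\Bigl\{\E(f,f)+\int Q_vf^2d\mu~\Big|~f\in\FC,\ \|f\|_{L^2(\mu)}=1\Bigr\}.
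\end{equation}
When finite, this is $\inf\sigma(-L_A+Q_v)$ for the Friedrichs extension.
The following is Theorem~2.3 of \cite{aida}.

\begin{thm}\label{first}
Under {\rm (A1)} and {\rm (A2)}, the numbers $e(v_i)$ are finite and
\[
\lim_{\la\to\infty}E_1(\la)=\min_{1\le i\le n_0}e(v_i).
\]
\end{thm}

We turn to the tunneling estimate.

\begin{defin}
The Agmon length of an absolutely continuous path $c:[s_0,s_1]\to H^1$ is
\[
\ell_U(c)=\int_{s_0}^{s_1}\sqrt{U(c(s))}\,\|c'(s)\|_{L^2}\,ds .
\]
The Agmon distance $\dUAg(h,k)$ is the infimum of $\ell_U(c)$ over all such paths
from $h$ to $k$.
\end{defin}

\begin{assumption}
{\rm (A3)} The polynomial $P$ is even, and $\Z=\{h_0,-h_0\}$ with $h_0\ne0$.
\end{assumption}

\begin{thm}\label{tunneling}
Under {\rm (A1)} and {\rm (A3)},
\[
\limsup_{\la\to\infty}\frac1\la\log\bigl(E_2(\la)-E_1(\la)\bigr)
\le-\dUAg(h_0,-h_0).
\]
\end{thm}

This is Theorem~2.6 of \cite{aida}, where (A2) is assumed in addition.
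As there, the reverse inequality is not considered.
We close this section with some related work. The analogue of
Theorem~\ref{first} on a finite space interval is in \cite{aida2}.
For Euclidean $\phi^4_2$ measures, semi-classical large deviations are studied in
\cite{bg}, and a full Laplace expansion on the torus is obtained in \cite{gst}.
Sharp asymptotics of the gap are known for a different infinite dimensional
operator, the generator of the stochastic Allen-Cahn equation~\cite{bd}.

\section{Preliminaries}

Let $(X_t)_{t\in\RR}$ be the stationary Gaussian Markov process with invariant
measure $\mu$ and semigroup $e^{tL_A}$. Its covariance is
$\omega^{-1}e^{-|t-s|\omega}$. We quote the following facts, none of which
concerns the limit $\la\to\infty$. See \cite{sh} and \cite[Chapter~V]{simon1} for
(F1)--(F3), and \cite[Theorem~6.7]{janson} for (F4).

\begin{itemize}
\item[(F1)] (Nelson's estimate.) If the polynomial $\sum b_kx^k$ is bounded from
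below, then $\int\exp(-\sum b_kW_k(g))\,d\mu<\infty$.
\item[(F2)] $H_\la$ is self-adjoint and bounded from below, and $E_1(\la)$ is a
simple eigenvalue with a positive normalized eigenfunction $\Omega_\la$.
\item[(F3)] (Feynman-Kac formula.) Let $R=V_\la$ and $H=H_\la$, or let
$R\in\bigcap_{p<\infty}L^p(\mu)$ be bounded from below and $H$ be the form sum
$-L_A+R$. Then
$e^{-tH}f(X_0)=\EE[f(X_t)\exp(-\int_0^tR(X_s)ds)\,|\,X_0]$.
\item[(F4)] If $Y$ belongs to the sum of the Wiener chaoses of order at most $k$,
$k\ge1$, then $\PP(|Y|>s)\le C_k\exp(-c_k(s/\|Y\|_2)^{2/k})$ for all $s>0$.
The constants $c_k,C_k>0$ depend only on $k$.
\end{itemize}

We shall use several Gaussian fields, and it is convenient to describe their Wick
polynomials in a uniform way. Let $\K$ be a separable Hilbert space with isonormal
Gaussian process $\xi$, and let $I_k$ denote the multiple Wiener integral.

\begin{defin}
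A symbol on $\K$ is a finite sum $y(u)=\sum_k(y_k,u^{\otimes k})$, where $y_k$ is a
symmetric element of the Hilbert tensor power $\K^{\otimes k}$. We put
\[
\wk{y}=\sum_kI_k(y_k),\qquad y^\ep(u)=y(\ep u).
\]
Symbols with values in $\RR^r$ are defined componentwise.
\end{defin}

Thus $\wk{y^\ep}=\sum_k\ep^kI_k(y_k)$. Since the exponentials $e^{\xi(u)}$ are total,
$\wk{y}$ is the unique square integrable functional $Y$ of $\xi$ such that
\begin{equation}\label{S}
\EE\bigl[Ye^{\xi(u)-\|u\|^2/2}\bigr]=y(u)\qquad(u\in\K).
\end{equation}
If $J:\K'\to\K$ is bounded and linear, then $y\circ J$ is a symbol on $\K'$, with
kernels $(J^*)^{\otimes k}y_k$. Parts (1) and (2) of the next lemma are the
conditioning principle of \cite{grs1}.

\begin{lem}\label{wick}
Let $y$ be a symbol on $\K$.

\noindent
$(1)$ If $J:\K'\to\K$ is a linear isometry and $\xi\circ J$ is taken as the
isonormal process of $\K'$, then $\wk{y\circ J}=\EE[\wk{y}\,|\,\xi\circ J]$.

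\noindent
$(2)$ If $J:\K'\to\K$ is a linear contraction, then
$\EE e^{-\wk{y\circ J}}\le\EE e^{-\wk{y}}$.

\noindent
$(3)$ If $y$ is $\RR^r$-valued, $F\ge0$ is Borel and $h\in\K$, then
\[
\EE F(\wk{y})=\EE\bigl[F(\wk{y(h+\cdot)})\,e^{-\xi(h)-\|h\|^2/2}\bigr].
\]
\end{lem}

\begin{proof}
(1) follows from (\ref{S}). With Jensen's inequality it gives (2) for isometries.
For a contraction, apply this to the isometry $u\mapsto(Ju,(1-J^*J)^{1/2}u)$ into
$\K\oplus\K'$, regarding $y$ as a function of the first component.
By the Cameron-Martin formula, (\ref{S}) says that $y(u)$ is the mean of $\wk{y}$
after the shift $\xi\mapsto\xi+(u,\cdot)$. So the shift by $h$ turns $\wk{y}$ into
$\wk{y(h+\cdot)}$, and (3) is again the Cameron-Martin formula.
\end{proof}

For an open interval $I$, let $\K_I=H^1(I\times\RR)$ with the norm
\[
\|u\|_I^2=\frac12\int_I\left(\|\partial_tu(t)\|_{L^2}^2+\|u(t)\|_{H^1}^2\right)dt .
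\]
For $s,t\in\bar I$, the evaluation $u\mapsto u(t)\in L^2$ is bounded and
$\|u(t)-u(s)\|_{L^2}\le\sqrt{2|t-s|}\,\|u\|_I$.
For bounded $I$, put $\V_I(u)=\int_IV(u(t))dt$ and define the action
\[
S_I(u)=\frac12\|u\|_I^2+\V_I(u)
=\int_I\Bigl(\frac14\|\partial_tu(t)\|_{L^2}^2+U(u(t))\Bigr)dt .
\]
By Rellich's theorem, a weakly convergent sequence in $\K_I$ converges in
$L^p(I\times{\rm supp}\,g)$ for all $p<\infty$. Hence $S_I$ is continuous and
weakly sequentially lower semicontinuous. Also $S_I(u)\ge\frac12\|u\|_I^2-C$,
since $P$ is bounded from below.

The Gaussian field of $\K_\RR$ has covariance $2(-\partial_t^2+\omega^2)^{-1}$,
whose kernel in time is $\omega^{-1}e^{-|t-s|\omega}$. So we can realize $X$ by
taking $\langle\varphi,X_t\rangle$ to be the Gaussian variable with symbol
$u\mapsto(\varphi,u(t))_{L^2}$ on $\K_\RR$. Then $\wk{(p_n*X_t)(x)^k}$ has symbol
$(p_n*u(t))(x)^k$. Integrating in $x$, letting $n\to\infty$ in (\ref{S}) and
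integrating in $t$, we see that for bounded $I$ and $\rho\in C_0^\infty(\RR)$,
\begin{equation}\label{free}
\int_IW_k(\rho)(X_t)\,dt\quad\mbox{has the symbol}\quad
\int_I\!\int_\RR u(t,x)^k\rho(x)\,dx\,dt\quad\mbox{on }\K_\RR .
\end{equation}
There is a bounded linear extension operator $\iota:\K_I\to\K_\RR$. Composing with
$\iota$ shows that the same expression is also a symbol on $\K_I$.

From now on $I=(-T,T)$, $\V=\V_I$ and $S=S_I$. Unless another space is named,
Wick ordering refers to $\K_I$, whose Gaussian field is the Neumann field of the
strip. For an $\RR^r$-valued symbol $y$ on $\K_I$ and a Lipschitz function
$\theta:\RR^r\to[0,\infty)$, set
\[
Z_{\la,T}(\theta,y)=\EE\exp\bigl(-\la\wk{\V^\ep}-\la\theta(\wk{y^\ep})\bigr),
\qquad Z_{\la,T}=\EE\exp\bigl(-\la\wk{\V^\ep}\bigr).
\]
Both theorems rest on the following inequality.

\begin{lem}\label{neumann}
Let $\pi(w)=(\langle\varphi_j,w\rangle)_{j=1}^r$ with $\varphi_j\in\Sw(\RR)$.
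Put $y(u)=\pi(u(0))$ and $C=(\EE|\wk{y}|^2)^{1/2}$. Then
\begin{equation}\label{key}
e^{-2TE_1(\la)}\int e^{-\la\theta(\ep\pi(w))}\Omega_\la(w)^2d\mu(w)
\le e^{C\,\Lip(\theta)\sqrt\la}\,Z_{\la,T}(\theta,y).
\end{equation}
In particular, $e^{-2TE_1(\la)}\le Z_{\la,T}$.
\end{lem}

\begin{proof}
Denote the right-hand side of (\ref{key}) by $\beta$, and let
\[
B=e^{-TH_\la}e^{-\la\theta(\ep\pi)}e^{-TH_\la}.
\]
This is a bounded non-negative self-adjoint operator which preserves positivity.
By (F3) and the Markov property, $(1,B^n1)=\EE e^{-\Phi_n}$, where
\[
\Phi_n=\sum_{j=0}^{n-1}\Bigl(\int_{I+2jT}V_\la(X_t)\,dt
+\la\theta(\ep\pi(X_{2jT}))\Bigr).
\]
Cut $\RR$ into the intervals $I+2jT$ $(0\le j<n)$ and two half-lines.
Restriction to these pieces is an isometry $J$ of $\K_\RR$ into the orthogonal sum
of the corresponding spaces. Let $\xi$ be the isonormal process of this sum,
realize $X$ by $\xi\circ J$, and let ${\mathcal G}=\sigma(\xi\circ J)$.
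The $n$ bounded intervals carry independent copies $(Y_j,L_j)$ of
$(\la\wk{\V^\ep},\wk{y})$. Lemma~\ref{wick}~(1) and (\ref{free}) give
\[
\EE[Y_j|{\mathcal G}]=\int_{I+2jT}V_\la(X_t)\,dt,\qquad
\EE[L_j|{\mathcal G}]=\pi(X_{2jT}).
\]
The Gaussian vector $L_j-\EE[L_j|{\mathcal G}]$ is independent of ${\mathcal G}$,
and its $L^2$-norm is at most $C$. Therefore
$\Psi_n=\sum_j(Y_j+\la\theta(\ep L_j))$ satisfies
\[
\EE[\Psi_n|{\mathcal G}]\le\Phi_n+nC\,\Lip(\theta)\sqrt\la .
\]
By Jensen's inequality and independence,
\[
(1,B^n1)\le e^{nC\,\Lip(\theta)\sqrt\la}\,\EE e^{-\Psi_n}=\beta^n .
\]
If $f$ is bounded and $\|f\|_{L^2(\mu)}=1$, the spectral theorem and positivity
give
\[
(f,Bf)^n\le(f,B^nf)\le\|f\|_\infty^2(1,B^n1)\le\|f\|_\infty^2\beta^n .
\]
Letting $n\to\infty$ we get $(f,Bf)\le\beta$, so $\|B\|\le\beta$ by density.
The left-hand side of (\ref{key}) is $(\Omega_\la,B\Omega_\la)$.
\end{proof}

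Next we prove the upper bound in Laplace's method. The finite dimensional
approximation below is the usual one for Wiener chaos, and the scaling bound
(\ref{stability}) is a variant of the exponential form of hypercontractivity
\cite{be}.

\begin{lem}\label{laplace}
For every $T$, every $\RR^r$-valued symbol $y$ on $\K_I$ and every Lipschitz
function $\theta\ge0$,
\[
\limsup_{\la\to\infty}\frac1\la\log Z_{\la,T}(\theta,y)\le-\alpha,\qquad
\alpha=\inf_{u\in\K_I}\{S(u)+\theta(y(u))\}.
\]
\end{lem}

\begin{proof}
We first show that, with $C$ independent of $\la$,
\begin{equation}\label{stability}
\EE\exp(-2\la\wk{\V^\ep})\le e^{C\la}.
\end{equation}
Let $c=\|\iota\|$ and consider the symbol $z(u)=\int_IV(cu(t))dt$ on $\K_\RR$.
By (\ref{free}), Jensen's inequality in $t$ and (F1), we have
$\EE e^{-4\wk{z}}<\infty$. Let $n=\lfloor\la\rfloor$. The map
$u\mapsto(\ep/c)(\iota u,\ldots,\iota u)$ is a contraction from $\K_I$ to
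$\K_\RR^{\oplus n}$, and it pulls $(2\la/n)\sum_jz(u_j)$ back to $2\la\V^\ep$.
By Lemma~\ref{wick}~(2) and $2\la/n\le4$, the left-hand side of
(\ref{stability}) is at most
\[
\bigl(\EE e^{-(2\la/n)\wk{z}}\bigr)^n\le\bigl(\EE e^{-4\wk{z}}\bigr)^{\la/2}.
\]

Now take an orthonormal basis $\{b_j\}$ of $\K_I$ and put
$\phi_N=\sum_{j\le N}\xi(b_j)b_j$. For $\delta>0$ let
\[
D_{N,\la}=\Bigl\{\bigl|\wk{\V^\ep}+\theta(\wk{y^\ep})
-\V(\ep\phi_N)-\theta(y(\ep\phi_N))\bigr|>\delta\Bigr\}.
\]
We claim that
\begin{equation}\label{good}
\lim_{N\to\infty}\limsup_{\la\to\infty}\frac1\la\log\PP(D_{N,\la})=-\infty .
\end{equation}
Since $\theta$ is Lipschitz, it is enough to prove this for the events
$\{\ep^k|\wk{\eta}-\eta(\phi_N)|>2\delta\}$, where $\delta>0$ is arbitrary and
$\eta$ is a homogeneous symbol of degree $k\ge1$. Write
\[
\wk{\eta}-\eta(\phi_N)=Y_N+Y_N',\qquad Y_N=\wk{\eta}-\EE[\wk{\eta}\,|\,\phi_N].
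\]
By martingale convergence $\|Y_N\|_2\to0$, and (F4) gives
\[
\PP(\ep^k|Y_N|>\delta)\le C_k\exp\bigl(-c_k\la(\delta/\|Y_N\|_2)^{2/k}\bigr).
\]
By Lemma~\ref{wick}~(1), $Y_N'$ consists of the lower order terms produced by Wick
ordering in $N$ variables. It vanishes if $k=1$. Otherwise it is a polynomial of
degree less than $k$, and (F4) gives
$\PP(\ep^k|Y_N'|>\delta)\le C\exp(-c_{N,\delta}\la^{k/(k-1)})$.
This proves (\ref{good}).

By the Schwarz inequality and (\ref{stability}), the event $D_{N,\la}$ contributes
at most $(e^{C\la}\PP(D_{N,\la}))^{1/2}$ to $Z_{\la,T}(\theta,y)$.
Identifying the span of $b_1,\ldots,b_N$ with $\RR^N$, we see that its complement
contributes at most
\[
e^{\la\delta}\la^{N/2}\int_{\RR^N}e^{-\la(S(u)+\theta(y(u)))}du
\le e^{\la\delta-(\la-1)\alpha}\la^{N/2}\int_{\RR^N}e^{-S(u)}du .
\]
The last integral is finite. Let $\la\to\infty$, then $N\to\infty$, then
$\delta\to0$.
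\end{proof}

The last lemma of this section is needed only for Theorem~\ref{first}.
It says that for a quadratic interaction, the inequality
$e^{-2TE_1}\le Z$ can be reversed up to a constant. The reason is that the Neumann
and Dirichlet spectra of an interval differ by a single eigenvalue.

\begin{lem}\label{quadratic}
Let $v\in C_0^\infty(\RR)$ satisfy $\inf\sigma(\omega^2+4v)>0$, and let
$q(u)=\int_I\int_\RR u^2v\,dx\,dt$ on $\K_I$.

\noindent
$(1)$ $\EE e^{-p\wk{q}}<\infty$ for some $p>1$.

\noindent
$(2)$ $\EE e^{-\wk{q}}\le C(v)e^{-2Te(v)}$, where $C(v)$ does not depend on $T$.
\end{lem}

\begin{proof}
(1) Diagonalizing the kernel of $q$, we can write
$\wk{q}=\sum_j\kappa_j(\xi_j^2-1)$ with independent standard Gaussian variables
$\xi_j$ and $\sum\kappa_j^2<\infty$. The assumption gives $\|u\|_I^2+2q(u)>0$ for
$u\ne0$, so $1+2\kappa_j>0$. As $\kappa_j\to0$, there is $p>1$ with
$1+2p\kappa_j>0$ for all $j$. Then
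$\EE e^{-p\wk{q}}=\prod_je^{p\kappa_j}(1+2p\kappa_j)^{-1/2}<\infty$.

(2) Expand $u\in\K_I$ as
\[
u(t,x)=\frac{f_0(x)}{\sqrt{2T}}
+\sum_{k\ge1}\frac{f_k(x)}{\sqrt T}\cos\bigl(\nu_k(t+T)\bigr),
\]
where $\nu_k^2$ is the $k$-th Dirichlet eigenvalue of $I$. Then, with $\nu_0=0$,
\[
\|u\|_I^2=\frac12\sum_{k\ge0}\left(\nu_k^2\|f_k\|_{L^2}^2+\|f_k\|_{H^1}^2\right),
\qquad q(u)=\sum_{k\ge0}\int_\RR f_k^2v\,dx .
\]
Thus $\EE e^{-\wk{q}}$ is the product of a factor $C(v)$ from the mode $k=0$ and a
factor from the subspace $\{f_0=0\}$. The first is finite by (1) and does not
involve $T$. On $\{f_0=0\}$, replace every cosine by the sine of the same argument
and extend by zero outside $I$. This is an isometry into $\K_\RR$ which preserves
$q$. By Lemma~\ref{wick}~(2) and (\ref{free}),
\[
\EE e^{-\wk{q}}\le C(v)\,\EE\exp\Bigl(-\int_IQ_v(X_t)dt\Bigr).
\]
Let $R_n=\max(Q_v,-n)$. By (\ref{ev}), $-L_A+R_n\ge e(v)$ as a form on $\FC$.
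The same holds for the form sum: truncation reduces the claim to bounded elements
of the domain of $\E$, and each of these is a limit, in $L^2(\mu)$ and in $\E$, of a
uniformly bounded sequence in $\FC$. So (F3) gives
$\EE\exp(-\int_IR_n(X_t)dt)\le e^{-2Te(v)}$. Let $n\to\infty$ and use monotone
convergence.
\end{proof}

\section{Proof of Theorem~\ref{first}}

\begin{proof}[Proof of Theorem~$\ref{first}$]
Put $g_{i,k}=P^{(k)}(h_i)g/k!$, so that $g_{i,2}=v_i$.

\medskip\noindent
(1) Lower bound. Fix $T$ and regard $h_i$ as an element of $\K_I$ which is constant
in time. Let
\[
r_{i,k}(u)=\int_I\!\int_\RR u^kg_{i,k}\,dx\,dt,\qquad R_{i,k}=\wk{r_{i,k}} .
\]
We shall prove that
\begin{equation}\label{Zlimit}
\lim_{\la\to\infty}\sup_{\la'\ge\la}Z_{\la',T}\le\sum_{i=1}^{n_0}\EE e^{-R_{i,2}} .
\end{equation}
For $\delta\in(0,1]$ to be chosen, let $y$ be the vector of symbols
$y_{i,k}(u)=\delta^{-k}r_{i,k}(u-h_i)$, where $1\le i\le n_0$ and $3\le k\le2M$.
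Consider the events
\[
A_i=\Bigl\{\max_{3\le k\le2M}|\wk{y_{i,k}^\ep}|\le1\Bigr\}.
\]
A similar localization by the size of Wick powers is used in \cite{gst}.

\smallskip\noindent
(I) Near the wells. Since $S$ and its first derivative vanish at $h_i$, we have
$S(h_i+u)=\frac12\|u\|_I^2+\sum_{k\ge2}r_{i,k}(u)$. Equivalently,
\[
\la\V^\ep(\sqrt\la h_i+u)+\sqrt\la\,(h_i,u)_I+\frac\la2\|h_i\|_I^2
=\sum_{k=2}^{2M}\ep^{k-2}r_{i,k}(u).
\]
Lemma~\ref{wick}~(3) with $h=\sqrt\la h_i$ therefore gives
\begin{equation}\label{shift}
\EE\bigl[e^{-\la\wk{\V^\ep}};A_i\bigr]
=\EE\Bigl[\exp\Bigl(-\sum_{k=2}^{2M}\ep^{k-2}R_{i,k}\Bigr);\
\ep|R_{i,k}|^{1/k}\le\delta\ \ (3\le k\le2M)\Bigr].
\end{equation}
On the event on the right, $\ep^{k-2}|R_{i,k}|\le\delta|R_{i,k}|^{2/k}$ for
$k\ge3$. So the integrand is dominated by
\[
\exp\Bigl(-R_{i,2}+\delta\sum_{k\ge3}|R_{i,k}|^{2/k}\Bigr).
\]
By Lemma~\ref{quadratic}~(1), (F4) and H\"older's inequality, we can fix $\delta$
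so small that this is integrable for every $i$. By dominated convergence,
(\ref{shift}) tends to $\EE e^{-R_{i,2}}$.

\smallskip\noindent
(II) Away from the wells. Let $\theta(z)=(1-\min_i\max_k|z_{i,k}|)_+$.
Outside $\bigcup_iA_i$ we have $\theta(\wk{y^\ep})=0$, so this region contributes
at most $Z_{\la,T}(\theta,y)$ to $Z_{\la,T}$. By Rellich's theorem $y$ is weakly
sequentially continuous. Hence the coercive functional $S+\theta\circ y$ attains
its infimum. The infimum is positive, because $S\ge0$ vanishes only at the constant
paths $h_i$, where $\theta\circ y=1$. By Lemma~\ref{laplace},
$Z_{\la,T}(\theta,y)\to0$. This proves (\ref{Zlimit}).

\smallskip
The right-hand side of (\ref{Zlimit}) is finite, so Lemma~\ref{neumann} shows that
$\liminf_\la E_1(\la)>-\infty$. Using also Lemma~\ref{quadratic}~(2), we obtain
\[
\liminf_{\la\to\infty}E_1(\la)\ge\min_ie(v_i)-\frac1{2T}\log\sum_iC(v_i).
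\]
Letting $T\to\infty$ gives the lower bound.

\medskip\noindent
(2) Upper bound. This is the computation with shifted trial functions from
\cite{aida}, and it uses only (A1). Take $f\in\FC$ with $\|f\|_{L^2(\mu)}=1$, put
$h=\sqrt\la h_i$, and let
\[
\psi(w)=f(w-h)\exp\Bigl(\frac12\langle\omega h,w\rangle
-\frac14(\omega h,h)_{L^2}\Bigr).
\]
This is an admissible trial function, as one sees by a smooth cut-off in the
variable $\langle\omega h,w\rangle$. By the Cameron-Martin formula,
$\|\psi\|_{L^2(\mu)}=1$ and
\begin{align*}
E_1(\la)&\le\int\Bigl(\bigl\|\nabla f+\tfrac12f\,\omega h\bigr\|_{L^2}^2
+V_\la(w+h)f^2\Bigr)d\mu\\
&=\E(f,f)+\int\Bigl(\tfrac14\|h\|_{H^1}^2+\tfrac12\langle\omega^2h,w\rangle
+V_\la(w+h)\Bigr)f^2d\mu ,
\end{align*}
where we integrated the cross term by parts. The binomial formula for Wick powers
gives $V_\la(\cdot+h)=\sum_{k=0}^{2M}\ep^{k-2}W_k(g_{i,k})$. The constant terms
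cancel because $U(h_i)=0$, and the linear terms cancel by (\ref{EL}). Hence
\begin{equation}\label{upper}
E_1(\la)\le\E(f,f)+\sum_{k=2}^{2M}\ep^{k-2}\int W_k(g_{i,k})f^2d\mu .
\end{equation}
Let $\la\to\infty$ and take the infimum over $f$. We get
$\limsup_\la E_1(\la)\le e(v_i)$ for every $i$. In particular $e(v_i)>-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{tunneling}}

In this section we assume (A1) and (A3), and write $d=\dUAg(h_0,-h_0)$.
We begin with two deterministic lemmas.

\begin{lem}\label{wells}
If $U(k_n)\to0$, then $\min_\pm\|k_n\mp h_0\|_{H^1}\to0$. Moreover $d>0$.
\end{lem}

\begin{proof}
Since $V$ is bounded from below, $\{k_n\}$ is bounded in $H^1$. Suppose that a
subsequence converges weakly to $k$. Along it $V(k_n)\to V(k)$ by Rellich's
theorem, so
\[
\frac14\|k\|_{H^1}^2\le\lim\frac14\|k_n\|_{H^1}^2=-V(k)\le\frac14\|k\|_{H^1}^2 .
\]
Thus $U(k)=0$ and the convergence is strong. This proves the first assertion.
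It follows that $U$ has a positive lower bound on the set of $h$ with
$\frac12\|h_0\|_{L^2}\le\|h-h_0\|_{L^2}\le\|h_0\|_{L^2}$.
Every path from $h_0$ to $-h_0$ crosses this shell, so $d>0$.
\end{proof}

\begin{lem}\label{separation}
Let $0<a<d$. There exist $T>0$, a map $\pi=(\langle\varphi_j,\cdot\rangle)_{j=1}^r$
with $L^2$-orthonormal $\varphi_j\in\Sw(\RR)$, and a compact set $D\subset\RR^r$
with $D\cap(-D)=\emptyset$, such that
\[
u\in\K_{(-T,T)},\ \ S(u)\le a\quad\Longrightarrow\quad\pi(u(0))\in D\cup(-D).
\]
\end{lem}

\begin{proof}
Since $U$ is bounded near $h_0$, we can fix $\delta>0$ such that the segment from
$h_0$ to $h$ has Agmon length less than $(d-a)/2$ whenever
$\|h-h_0\|_{H^1}\le2\delta$. By Lemma~\ref{wells}, we can fix $T$ such that
$U(h)\le a/T$ implies $\min_\pm\|h\mp h_0\|_{H^1}\le\delta$.
Let $K\subset L^2$ be the set of initial values $u(0)$ of those $u\in\K_{(0,T)}$ for
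which
\begin{equation}\label{K}
S_{(0,T)}(u)\le\frac a2\quad\mbox{and}\quad
\|u(t)-h_0\|_{H^1}\le\delta\ \mbox{ for some }t\in[0,T].
\end{equation}

(i) {\it If $S(u)\le a$, then $u(0)\in K\cup(-K)$.}
Reversing time if necessary, we may assume $S_{(0,T)}(u)\le a/2$.
Then $U(u(t))\le a/T$ for some $t\in(0,T)$, so $u$ or $-u$ satisfies (\ref{K}).

(ii) {\it $K$ is weakly sequentially compact in $L^2$.}
Let $u_n$ satisfy (\ref{K}) at time $t_n$. Passing to a subsequence, we may assume
that $u_n\to u$ weakly in $\K_{(0,T)}$ and $t_n\to t$. Then $S_{(0,T)}(u)\le a/2$
and $u_n(s)\to u(s)$ weakly in $L^2$ for every $s\in[0,T]$. Since
$\|u_n(t_n)-u_n(t)\|_{L^2}\le C|t_n-t|^{1/2}$, also $u_n(t_n)\to u(t)$ weakly in
$L^2$. Closed balls of $H^1$ are weakly closed in $L^2$, so $u$ satisfies
(\ref{K}).

(iii) {\it $K\cap(-K)=\emptyset$.}
Otherwise there are $u,\tilde u$ satisfying (\ref{K}) at times $t,\tilde t$ with
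$u(0)=-\tilde u(0)$. Define $c(s)=-\tilde u(-s)$ on $[-\tilde t,0]$ and $c(s)=u(s)$
on $[0,t]$. Let $I'=(-\tilde t,t)$; if $I'$ is empty, the lengths and actions below
are zero. Then $c\in\K_{I'}$, and $S_{I'}(c)\le a$ because $U$ is even and
non-negative. The paths $c_n(s)=p_n*c(s)$ are absolutely continuous in $H^1$ and
converge to $c$ in $\K_{I'}$. The inequality
$\sqrt U\|c_n'\|_{L^2}\le U+\frac14\|c_n'\|_{L^2}^2$ gives
\[
\ell_U(c_n)\le S_{I'}(c_n)\longrightarrow S_{I'}(c)\le a .
\]
The end points of $c_n$ converge in $H^1$ to $-\tilde u(\tilde t)$ and $u(t)$.
Join them to $-h_0$ and $h_0$ by segments. By the choice of $\delta$, the total
length of the two segments converges to a number less than $d-a$.
For large $n$ we obtain a path from $-h_0$ to $h_0$ of length less than $d$,
a contradiction.

Finally, let $\{\varphi_j\}\subset\Sw(\RR)$ be an orthonormal basis of $L^2$, and
let $\pi_r$ consist of the first $r$ coordinates. Suppose that for every $r$ there
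were $k_r,k_r'\in K$ with $\pi_r(k_r+k_r')=0$. By (ii), weak limits along a
subsequence would give $k,k'\in K$ with $k+k'=0$, contrary to (iii).
Hence $\pi_r(K)\cap(-\pi_r(K))=\emptyset$ for some $r$.
Take $\pi=\pi_r$ and $D=\pi_r(K)$, which is compact by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tunneling}$]
We first recall the variational bound for the gap: for odd $f\in\FC$,
\begin{equation}\label{gap}
\bigl(E_2(\la)-E_1(\la)\bigr)\int f^2\Omega_\la^2d\mu
\le\int\|\nabla f\|_{L^2}^2\Omega_\la^2d\mu .
\end{equation}
Indeed, $H_\la$ commutes with the reflection $w\mapsto-w$, so $\Omega_\la$ is even
by (F2). Choose even $\psi_n\in\FC$ converging to $\Omega_\la$ in the graph norm of
$H_\la$. Then $f\psi_n$ is odd, hence orthogonal to $\Omega_\la$, and the Leibniz
rule gives
\[
E_2(\la)\|f\psi_n\|_{L^2(\mu)}^2\le(H_\la(f\psi_n),f\psi_n)
=(H_\la\psi_n,f^2\psi_n)+\int\|\nabla f\|_{L^2}^2\psi_n^2d\mu .
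\]
Letting $n\to\infty$ we obtain (\ref{gap}).

Now fix $0<a<d$ and take $T,\pi,D$ from Lemma~\ref{separation}.
Since $D$ and $-D$ are disjoint compact sets, there are $\rho>0$ and an odd function
$F\in C_0^\infty(\RR^r)$ which equals $1$ on the $\rho$-neighborhood of $D$. Put
\[
\theta(z)=a\Bigl(1-\frac{{\rm dist}(z,D\cup(-D))}{\rho}\Bigr)_+,\qquad
\gamma_\la=\int_{\{\theta(\ep\pi(w))=0\}}\Omega_\la^2\,d\mu .
\]
By Lemma~\ref{separation}, $S(u)+\theta(\pi(u(0)))\ge a$ for all $u\in\K_I$.
Also $E_1(\la)\le0$, by (\ref{upper}) with $f=1$.
Lemmas~\ref{neumann} and~\ref{laplace}, with $y(u)=\pi(u(0))$, therefore give
\[
\gamma_\la\le\int e^{-\la\theta(\ep\pi(w))}\Omega_\la^2\,d\mu
\le e^{O(\sqrt\la)}Z_{\la,T}(\theta,y)\le e^{-a\la+o(\la)} .
\]
On the open set $\{\theta>0\}$ we have $F^2=1$ and $\nabla F=0$.
Applying (\ref{gap}) to $f(w)=F(\ep\pi(w))$, we conclude that
\[
E_2(\la)-E_1(\la)\le\frac{\|\nabla F\|_\infty^2}{\la}\,
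\frac{\gamma_\la}{1-\gamma_\la}\le e^{-a\la+o(\la)} .
\]
Since $a<d$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aida2}
S.~Aida, Semi-classical limit of the lowest eigenvalue of a Schr\"odinger operator
on a Wiener space: II. $P(\phi)_2$-model on a finite volume,
J. Funct. Anal. {\bf 256} (2009), 3342--3367.

\bibitem{aida}
S.~Aida, Tunneling for spatially cut-off $P(\phi)_2$-Hamiltonians,
J. Funct. Anal. {\bf 263} (2012), 2689--2753; arXiv:1104.0486.

\bibitem{be}
D.~Bakry and M.~\'Emery, Diffusions hypercontractives,
S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. {\bf 1123},
Springer, 1985, 177--206.

\bibitem{bg}
N.~Barashkov and M.~Gubinelli, On the variational method for Euclidean quantum
fields in infinite volume, arXiv:2112.05562.

\bibitem{borell}
C.~Borell, Tail probabilities in Gauss space, Vector Space Measures and
Applications I, Lecture Notes in Math. {\bf 644}, Springer, 1978, 73--82.

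\bibitem{bd}
M.~Brooks and G.~Di Ges\`u, Sharp tunneling estimates for a double-well model in
infinite dimension, arXiv:1911.03187.

\bibitem{cs}
R.~Carmona and B.~Simon, Pointwise bounds on eigenfunctions and wave packets in
$N$-body quantum systems, V, Comm. Math. Phys. {\bf 80} (1981), 59--98.

\bibitem{fs}
J.~Fr\"ohlich and B.~Simon, Pure states for general $P(\phi)_2$ theories:
construction, regularity and variational equality,
Ann. of Math. {\bf 105} (1977), 493--526.

\bibitem{gst}
B.~Gess, K.~Seong and P.~Tsatsoulis, Low temperature expansion for the Euclidean
$\Phi^4_2$-measure, arXiv:2404.14539.

\bibitem{gjs}
J.~Glimm, A.~Jaffe and T.~Spencer, Phase transitions for $\phi^4_2$ quantum fields,
Comm. Math. Phys. {\bf 45} (1975), 203--216.

\bibitem{grs1}
F.~Guerra, L.~Rosen and B.~Simon, The $P(\phi)_2$ Euclidean quantum field theory as
classical statistical mechanics, Ann. of Math. {\bf 101} (1975), 111--259.

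\bibitem{grs2}
F.~Guerra, L.~Rosen and B.~Simon, Boundary conditions for the $P(\phi)_2$ Euclidean
field theory, Ann. Inst. H. Poincar\'e Sect. A {\bf 25} (1976), 231--334.

\bibitem{janson}
S.~Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.

\bibitem{ledoux}
M.~Ledoux, A note on large deviations for Wiener chaos,
S\'eminaire de Probabilit\'es XXIV, Lecture Notes in Math. {\bf 1426},
Springer, 1990, 1--14.

\bibitem{simon1}
B.~Simon, The $P(\phi)_2$ Euclidean (Quantum) Field Theory,
Princeton University Press, 1974.

\bibitem{simon2}
B.~Simon, Semiclassical analysis of low lying eigenvalues, II. Tunneling,
Ann. of Math. {\bf 120} (1984), 89--118.

\bibitem{sh}
B.~Simon and R.~H{\o}egh-Krohn, Hypercontractive semigroups and two dimensional
self-coupled Bose fields, J. Funct. Anal. {\bf 9} (1972), 121--180.

\end{thebibliography}
\end{document}
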